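\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbf R}
\newcommand{\x}{\mathbf x}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cid}{\stackrel{\rm d}{\to}}
\newcommand{\cip}{\stackrel{\P}{\to}}

\title{Limit laws for the trace of the squared sample correlation matrix\\ at every growth rate of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

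\begin{document}
\maketitle

\begin{abstract}
Let $\R$ be the sample correlation matrix of $n$ observations of a $p$-dimensional vector with iid, suitably centered components. Their law either belongs to the domain of attraction of the normal law or has a regularly varying tail of index $\alpha$. Symmetry is not assumed, and $p\to\infty$ at any rate. For $p=O(n)$ we characterize the scales on which $\tr(\R^2)$ is tight and give a L\'evy--Khintchine formula for its fluctuations. For $p/n\to\infty$ we prove a central limit theorem (CLT). This settles the region below the critical dimension, which Heiny, Hu and Seo left open. There we find $\alpha/2$-stable limits and, for $2<\alpha<3$, a second phase transition near $p=n^{(\alpha-2)/(4-\alpha)}$, below which the universal CLT holds again. We also find the limits on the critical lines for $\alpha=2$ and $\alpha=3$, and a necessary and sufficient condition for the universal CLT under finite variance.

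\medskip\noindent
\emph{MSC:} Primary 60B20; secondary 60F05, 60E07, 60G70.\\
\emph{Keywords:} sample correlation matrix, heavy tails, stable law, phase transition, $U$-statistic.
\end{abstract}

\section{Introduction}

A classical test for the independence of the coordinates of a random vector adds up all squared sample correlations. This amounts to computing the trace of the squared sample correlation matrix. For light-tailed data the statistic is asymptotically normal, with parameters that depend only on the dimension and the sample size.

For heavy-tailed data all moments of the statistic remain finite, because correlations are bounded. These moments may however be dominated by events that do not occur in a typical sample. The standard deviation is then the wrong scale, and the limit cannot be read off from the moments. This paper finds the right scale and the limit law.

\subsection{Model and assumptions}
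Let $(X_{it})_{i\le p,\,t\le n}$ be iid copies of a random variable $X$ with $\P(X=0)=0$, and let $\x_i$ denote the $i$th row. The sample correlation matrix $\R=(R_{ij})$ is given by
\[
Y_{it}=\frac{X_{it}}{(X_{i1}^2+\dots+X_{in}^2)^{1/2}},\qquad R_{ij}=\sum_{t=1}^nY_{it}Y_{jt}.
\]
Throughout, $n\to\infty$ and $p=p_n\to\infty$. We write
\[
N=\binom p2,\qquad S_n=\sum_{i<j}R_{ij}^2=\frac{\tr(\R^2)-p}{2},\qquad \mu_n=p+\frac{p(p-1)}n .
\]
Our standing assumption {\rm(A)} is that one of the following holds.
\begin{itemize}
\item[(A1)] $\E X=0$, and $x\mapsto\E[X^2;|X|\le x]$ is slowly varying.
\item[(A2)] $\P(|X|>x)$ is regularly varying with index $-\alpha$, where $\alpha\in(0,2)$, and\\ $\E[X;|X|\le x]=O(x\P(|X|>x))$ as $x\to\infty$.
\end{itemize}
Condition (A1) covers all centered laws with finite variance and all centered laws with tail index $\alpha\ge2$. The last condition in (A2) is automatic if $\alpha<1$ or if $X$ is symmetric. For $\alpha>1$ it means $\E X=0$.

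\subsection{Background}
For Gaussian data and $p/n\to y\in(0,\infty)$, Schott \cite{Sch} proved the \emph{universal CLT}
\begin{equation}\label{univ}
\frac{\tr(\R^2)-\mu_n}{2p/n}\cid N(0,1).
\end{equation}
Gao, Han, Pan and Yang \cite{GHPY} treated general linear spectral statistics under a finite fourth moment, and Heiny and Parolya \cite{HP} treated the log-determinant for symmetric entries with $\alpha>3$. For regularly varying entries and $p/n\to y\ne1$, Li, Pan, Xie and Zhou \cite{LPXZ} showed that the universal CLT holds exactly when $x^3\P(|X|>x)\to0$. Jiang and Pham \cite{JP} obtained a CLT with a different norming for $\alpha<2$.

Two recent papers allow general growth of $p$. Both identify a critical dimension $p_{\rm crit}$, which is $n^{1/2}$ for $\alpha<2$ and, up to a slowly varying factor, $n^{(\alpha-1)/2}$ for $2\le\alpha<3$. Chen, Pan and Wang \cite{CPW} prove a CLT when $\alpha<3$ and $p/p_{\rm crit}\to\infty$, and also for $\alpha\ge3$, with lower bounds on $p$ when $\alpha\le5$. They treat symmetric entries and, without symmetry, Pearson's mean-corrected matrix.

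The work closest to ours is that of Heiny, Hu and Seo \cite{HHS}, who assume symmetry. They prove \eqref{univ} for $\alpha>3$ and every $p\to\infty$, a CLT above the critical dimension, and a Poisson type limit at the critical dimension for $\alpha\in(0,3)\setminus\{2\}$. Below it they show that the standardized fourth moment diverges, and they pose the limit law as an open problem.

We borrow several ideas. The splitting into a diagonal and an off-diagonal part is a truncated form of the decomposition $T_1+T_2$ in \cite{HHS}. The Laplace representation of the normalizer is standard; see \cite{AT,GGM}. Proposition~\ref{prop:U} is in the tradition of Hall \cite{Hall} and Jammalamadaka and Janson \cite{JJ}, and rests on Jakubowski's principle of conditioning \cite{Jak}. Logarithmic factors in the tails of products appear in the fixed-dimensional theory of Davis and Resnick \cite{DR}. Following \cite{LLLXZ}, where they govern the extreme eigenvalues, we call two large entries in one column a \emph{collision}.

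\subsection{Contributions}
\begin{itemize}
\item Under (A) alone, we describe every possible limit of $\tr(\R^2)$ for $p=O(n)$, under any norming, and prove a CLT for $p/n\to\infty$ (Theorems~\ref{thm:main} and~\ref{thm:clt}).
\item We identify the limits below the critical dimension, and at the critical dimension for $\alpha=2$ and $\alpha=3$ (Theorems~\ref{thm:phase} and~\ref{thm:two}). The limit theorems of \cite{HHS} are special cases, now without symmetry.
\item For finite variance we characterize \eqref{univ} without regular variation, and transfer the results to Pearson's matrix (Corollaries~\ref{cor:univ} and~\ref{cor:pearson}).
\end{itemize}

\subsection{Outline of main results}
Suppose that (A) holds and $\P(|X|>x)\sim cx^{-\alpha}$. For $2<\alpha<3$ put
\[
p_{\rm low}=\big(n^{\alpha-2}/\log^2n\big)^{1/(4-\alpha)} .
\]
The table gives the limit for every $\alpha>0$ and every growth rate. A plus sign denotes a sum of independent variables, and a star marks a regime in which, to our knowledge, no limit was known even for symmetric $X$.

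\begin{center}
\begin{tabular}{lll}
\toprule
tail index & dimension & limit\\
\midrule
$0<\alpha<2$ & $p\ll n^{1/2}$ & positive $\alpha/2$-stable $^*$\\
 & $p\asymp n^{1/2}$ & Poisson type\\
 & $p\gg n^{1/2}$ & Gaussian\\
\midrule
$\alpha=2$ & $p\ll\log n$ & Gaussian $^*$\\
 & $p\asymp\log n$ & Gaussian $+$ $1$-stable $+$ negative jumps $^*$\\
 & $\log n\ll p\ll n^{1/2}\log n$ & $1$-stable $^*$\\
 & $p\asymp n^{1/2}\log n$ & Poisson type $^*$\\
 & $p\gg n^{1/2}\log n$ & Gaussian\\
\midrule
$2<\alpha<3$ & $p\ll p_{\rm low}$ & universal CLT $^*$\\
 & $p\asymp p_{\rm low}$ & Gaussian $+$ $\alpha/2$-stable $^*$\\
 & $p_{\rm low}\ll p\ll n^{(\alpha-1)/2}$ & $\alpha/2$-stable $^*$\\
 & $p\asymp n^{(\alpha-1)/2}$ & Poisson type\\
 & $p\gg n^{(\alpha-1)/2}$ & Gaussian\\
\midrule
$\alpha=3$ & $p\ll n$ & universal CLT $^*$\\
 & $p\asymp n$ & Gaussian $+$ Poisson type $^*$\\
 & $p\gg n$ & Gaussian\\
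\midrule
$\alpha>3$ & any $p\to\infty$ & Gaussian\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the estimates on self-normalized entries, the decomposition of $S_n$, and a limit theorem for $U$-statistics. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:disc} discusses their scope. The main results are proved in Section~\ref{sec:proofs} and the preliminary ones in Section~\ref{sec:proofs2}. The appendix states two results from the literature.

\subsection{Notation}
We write $x\lesssim y$ if $x\le Cy$ for all large $n$, and $x\asymp y$ if also $y\lesssim x$. The letters $c,C$ denote positive constants, and $\|\cdot\|_q$ is the $L^q$ norm. For a symmetric kernel $K$ we write $K_{ij}=K(\x_i,\x_j)$ and
\[
K^{(1)}_i=\E[K_{ij}\mid\x_i],\qquad K^\circ_{ij}=K_{ij}-K^{(1)}_i-K^{(1)}_j+\E K_{12}.
\]
The kernel is \emph{degenerate} if $K^{(1)}=0$. Its norm as an integral operator on $L^2$ is $\|K\|_\op$. Note that $\|K^\circ\|_\op\le\|K\|_\op\le\|K\|_2$ and $\|K^\circ\|_2\le\|K\|_2$. We use Karamata's theorem and Potter's bounds \cite{BGT} freely.

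\section{Preliminaries}\label{sec:prelim}
Assumption (A) is in force from now on.

\subsection{The self-normalized entries}
The function $G(x)=\E[(X/x)^2\wedge1]$ is regularly varying with negative index. Choose $a_n$ with $nG(a_n)=1$, and put
\[
Z_{it}=X_{it}/a_n,\qquad \zeta_{it}=Z_{it}^2\wedge1,\qquad V_i=\sum_tZ_{it}^2,\qquad U_i=\sum_tY_{it}.
\]
We write $Z,\zeta$ for generic copies, so that $n\E\zeta=1$, and set $\varphi(\lambda)=\E\e^{-\lambda Z^2}$. For $x\ge1$ let
\[
\vep(x)=\sup_{y\ge x}\frac{|\E[X/y;\,|X|\le y]|+\E[|X/y|^3\wedge1]}{G(y)} .
\]
This function is bounded. Under (A1) we have $\P(|X|>y)=o(G(y))$, and Karamata's theorem gives $\vep(x)\to0$.

\begin{lemma}\label{lem:norm}
There is $\delta\in(0,1)$ such that the following hold.
\begin{itemize}
\item[(a)] $n\E[\lambda Z^2\wedge1]\lesssim\lambda^\delta$ for $\lambda\le1$, and $\varphi(\lambda)^{n/4}\lesssim\exp(-c\lambda^\delta)$ for $0<\lambda\le a_n^2$.
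\item[(b)] Let $V'$ be a sum of at least $n/2$ of the $Z_{1t}^2$. Then $\P(V'>x)\lesssim x^{-\delta}$, $\P(V'\le a_n^{-2})\lesssim\e^{-cn}$, and $\E[(V')^{-d};V'>a_n^{-2}]=O(1)$ for every $d>0$. Under {\rm(A1)}, $V_1\cip1$ and $n\P(|Z|>1)\to0$.
\item[(c)] All moments of $U_1$ are bounded in $n$, and $\liminf\Var(U_1^2)>0$. Under {\rm(A1)}, $\E U_1^2\to1$.
\end{itemize}
\end{lemma}

The next lemma removes the dependence within rows from all positive estimates.

\begin{lemma}\label{lem:comp}
Fix $k$ and $d$. Let $F:[0,\infty)^k\to[0,\infty)$ be nondecreasing in each coordinate, with $F(xu)\le x^dF(u)$ for $x\ge1$. Then, uniformly in $F$,
\[
\E F(Y_{11}^2,\dots,Y_{1k}^2)\lesssim\E F(\zeta_{11},\dots,\zeta_{1k}).
\]
For $k=1$ the reverse bound holds too.
\end{lemma}

Applied one row at a time, Lemma~\ref{lem:comp} replaces every $Y_{it}^2$ by $\zeta_{it}$ in the expectation of a product of boundedly many such functions. We call this \emph{comparison}.

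For regularly varying tails we need sharp asymptotics. Put
\[
\gamma=\alpha/2,\qquad \bar F_n(u)=\P(Y_{11}^2>u),\qquad q_n=\bar F_n(1/2),\qquad \xi=Y_{11}^2Y_{21}^2 .
\]
Let $\nu$ be the measure on $(0,1)$ with $\nu((u,1))=((1-u)/u)^\gamma$.

\begin{lemma}\label{lem:tail}
Let $|X|$ be regularly varying with index $\alpha>0$, and let $\bar F(x)=\P(X^2>x)$.
\begin{itemize}
\item[(a)] We have $\bar F_n(u)\asymp\bar F(a_n^2u)$ uniformly in $u\le1/2$. If $a_n^2u_n\to\infty$ and $\limsup u_n<1$, then
\[
\bar F_n(u_n)\sim q_n\,\bar F\big(a_n^2u_n/(1-u_n)\big)/\bar F(a_n^2).
\]
If $h$ is continuous on $[0,1]$ and $h(u)=O(u^k)$ for some $k>\gamma$, then $\E h(Y_{11}^2)/q_n\to\int h\,d\nu$. Finally, $q_n\sim\sin(\pi\gamma)/(\pi\gamma n)$ if $\alpha<2$, and $q_n\sim\P(|X|>a_n)$ if $\alpha\ge2$.
\item[(b)] Let $b\to0$ and $a_n^2b\to\infty$. If $h$ is continuous almost everywhere and $|h(x)|\le C(x^k\wedge x^l)$ with $0\le l<\gamma<k$, then
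\[
\frac{\E h(\xi/b)}{\P(\xi>b)}\to\int_0^\infty h(x)\,\gamma x^{-\gamma-1}dx .
\]
If moreover $\P(|X|>x)\sim cx^{-\alpha}$, then $\P(\xi>b)\sim q_n^2\,b^{-\gamma}\log(b^{-\gamma})$.
\end{itemize}
\end{lemma}

\subsection{Decomposition of $\tr(\R^2)$ at a given scale}
Fix a scale $b=b_n>0$. The size of a collision is measured by $f_{ijt}=Y_{it}^2Y_{jt}^2/b$, and its unnormalized version is $\hat f_{ijt}=\zeta_{it}\zeta_{jt}/b$. Write $f=f_{121}=\xi/b$ and $\hat f=\hat f_{121}$, and put
\[
\kappa_{ijt}=b^{-1/2}Z_{it}Z_{jt}\one\{\hat f_{ijt}\le1\}.
\]
We decompose
\begin{equation}\label{dec}
\frac{R_{ij}^2}b=D_{ij}+W_{ij}+J_{ij},\qquad D_{ij}=\sum_t(f_{ijt}\wedge1),\qquad W_{ij}=\frac1{V_iV_j}\sum_{s\ne t}\kappa_{ijs}\kappa_{ijt}.
\end{equation}
The remainder $J_{ij}$ vanishes unless $f_{ijt}>1$ or $\hat f_{ijt}>1$ for some $t$. The main theorem involves
\begin{equation}\label{mrA}
m=n\E[f\wedge1],\qquad r=n\E[(f\wedge1)^2],\qquad A_i=(p-1)\big(D^{(1)}_i-m\big),\qquad A=A_1 .
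\end{equation}
Thus $A_i$ is the centered contribution of row $i$ to the truncated diagonal part. These quantities depend only on the law of $|X|$. If $b\ge1$, then $m=1/(nb)$ and $A=J=0$.

Let $\hat m,\hat r,\hat D$ be defined in the same way from $\hat f$. With
\[
\phi(u)=\E[u\zeta\wedge1],\qquad\psi(u)=\E[(u\zeta\wedge1)^2],
\]
we have $\hat m=n\E\phi(\zeta/b)\asymp m$ and $\hat r=n\E\psi(\zeta/b)\asymp r$ by Lemma~\ref{lem:comp}. The next three lemmas hold for any $p\to\infty$ under the condition
\begin{equation}\label{B}
p^2m^2+p^2r=O(1).
\end{equation}

\begin{lemma}\label{lem:scale}
Assume \eqref{B}. Then $\phi(1/b)\le\hat m$ and $a_n^2b\to\infty$. Under {\rm(A2)}, $pm\to0$. With $\vep_n=\vep(a_n\sqrt{b\wedge1})$ and $g(u)=\min(1,u,pu^2)$ we have
\[
\vep_npm\to0,\qquad p\psi(1/b)\to0,\qquad pn\E g(\hat f)\to0 .
\]
\end{lemma}

\begin{lemma}\label{lem:D}
Assume \eqref{B}. Let $f_*=\max_tf_{12t}$ and $D'=D_{12}-(f_*\wedge1)$.
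\begin{itemize}
\item[(a)] $\|D_{12}\|_2\lesssim1/p$ and $\E[D_{12}^2D_{13}^2]=o(p^{-3})$, and likewise for $\hat D$. Moreover $\|D^{(1)}\|_4\lesssim m$ and $\|D'\|_4\lesssim1/p$.
\item[(b)] $pf_*\cip0$, $p\|D_{12}-m\|_1\to0$ and $p(m-\hat m)\to0$.
\item[(c)] $p\|D^\circ\|_\op\to0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:W}
Assume \eqref{B}.
\begin{itemize}
\item[(a)] $\|W^{(1)}\|_2=O(m^2+m/n)$. Under {\rm(A1)}, $O$ may be replaced by $o$.
\item[(b)] There is a symmetric degenerate kernel $\widehat W$ with
\[
p\|W-\widehat W\|_2\to0,\qquad p\|\widehat W\|_4=O(1),\qquad p\|\widehat W\|_\op\to0,\qquad p^2\big(\E\widehat W_{12}^2-2m^2\big)\to0 .
\]
\item[(c)] $\sum_{t\ge2}\kappa_{12t}\cip0$.
\end{itemize}
\end{lemma}

\subsection{A limit theorem for $U$-statistics}
The following proposition gives conditions under which row terms and pair terms behave as if they were all independent.

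\begin{proposition}\label{prop:U}
For each $n$ let $\x_1,\dots,\x_p$ be iid, let $A_i=A(\x_i)$ be real, and let $K,J$ be real symmetric kernels with $K$ degenerate. Put $v(\x_2)=\E[K_{12}^2+\one\{J_{12}\ne0\}\mid\x_2]$ and $\Xi=K+J$. Fix $\theta\in\mathbb R$ and suppose that
\begin{itemize}
\item[(U1)] $p\E[A_1^2\wedge1]=O(1)$ and $\sqrt p\,|\E\e^{\I\theta A_1}-1|\to0$;
\item[(U2)] $p^2\E v=O(1)$, $p^3\E v^2\to0$ and $p\|K\|_\op\to0$.
\end{itemize}
Then
\[
\E\exp\Big\{\I\theta\Big(\sum_iA_i+\sum_{i<j}\Xi_{ij}\Big)\Big\}=\exp\big\{p\E[\e^{\I\theta A_1}-1]+N\E[\e^{\I\theta\Xi_{12}}-1]\big\}+o(1).
\]
\end{proposition}

\section{Main results}\label{sec:main}

\subsection{All limit laws}
Put $\chi_\theta(x)=\e^{\I\theta x}-1-\I\theta(x\wedge1)$, and recall $f=Y_{11}^2Y_{21}^2/b$ and \eqref{mrA}.

\begin{theorem}\label{thm:main}
Assume {\rm(A)} and $p=O(n)$, and let $b=b_n>0$ be arbitrary. There are constants $c_n$ for which $S_n/b-c_n$ is tight if and only if
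\begin{gather}
p^2m^2+p^2r+p\E[A^2\wedge1]=O(1),\label{T1}\\
\lim_{M\to\infty}\limsup_{n\to\infty}\big\{Nn\P(f>M)+p\P(|A|>M)\big\}=0.\label{T2}
\end{gather}
In this case, for every $\theta\in\mathbb R$,
\begin{equation}\label{LK}
\E\exp\{\I\theta(S_n/b-Nm)\}=\exp\big\{-\theta^2Nm^2+Nn\E\chi_\theta(f)+p\E[\e^{\I\theta A}-1]\big\}+o(1).
\end{equation}
\end{theorem}

The three terms in the exponent come from the bulk of the correlations, from collisions, and from single rows. In particular every limit is infinitely divisible. Whether there is a limit, and which one, depends only on the law of $|X|$.

For larger dimensions the limit is always Gaussian. Let $\beta_4=\E Y_{11}^4$, $\beta_{1,1}=\E[Y_{11}Y_{12}]$ and
\[
\sigma_n^2=2p^2n\beta_4^2+4p^2n^{-2},\qquad \tau_n^2=4p(p-1)^2\beta_{1,1}^2\Var(U_1^2).
\]
Here $\sigma_n$ is the norming used in \cite{HHS}. The mean is $\E\tr(\R^2)=\mu_n+p(p-1)n(n-1)\beta_{1,1}^2$.

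\begin{theorem}\label{thm:clt}
Assume {\rm(A)} and $\sigma_n\to\infty$, which holds in particular if $p/n\to\infty$. Then
\[
\frac{\tr(\R^2)-\E\tr(\R^2)}{(\sigma_n^2+\tau_n^2)^{1/2}}\cid N(0,1).
\]
\end{theorem}

For symmetric $X$ we have $\beta_{1,1}=0$. In general $\E U_1^2=1+n(n-1)\beta_{1,1}$, so $\beta_{1,1}=O(n^{-2})$ and $\tau_n=o(\sigma_n)$ whenever $p=o(n^2)$.

\begin{corollary}\label{cor:univ}
Let $\E X=0$, $\E X^2<\infty$ and $p=O(n)$. The universal CLT \eqref{univ} holds if and only if
\begin{equation}\label{crit}
p^2n\,\E\min\{n\xi/p,\ (n\xi/p)^2\}\to0 .
\end{equation}
The condition $x^3\P(|X|>x)\to0$ implies \eqref{crit}, and is equivalent to it if $p\asymp n$.
\end{corollary}

\subsection{Phase transitions for regularly varying tails}
Define
\[
\Lambda_n=Nnq_n^2,\qquad H_n(x)=Nn\P(\xi>x),\qquad d_n=\inf\{x>0:H_n(x)\le1\}.
\]
Thus $H_n(x)$ is the expected number of collisions larger than $x$. The critical dimension is the one at which $\Lambda_n\asymp1$. Let $\mathcal N$ be standard normal, and let $\mathcal S_\gamma$ and $\Pi_\Lambda$ be independent of $\mathcal N$, with
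\begin{align*}
\log\E\e^{\I\theta\mathcal S_\gamma}&=\int_0^\infty\big(\e^{\I\theta x}-1-\I\theta k_\gamma(x)\big)\gamma x^{-\gamma-1}dx,\\
\log\E\e^{\I\theta\Pi_\Lambda}&=\Lambda\iint\big(\e^{\I\theta uv}-1-\I\theta uv\big)\nu(du)\nu(dv).
\end{align*}
Here $k_\gamma(x)$ equals $0$, $x\wedge1$ or $x$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$.

\begin{theorem}\label{thm:phase}
Assume {\rm(A)}, and let $|X|$ be regularly varying with index $\alpha=2\gamma\in(0,4)$.
\begin{itemize}
\item[(a)] If $\Lambda_n+p/n\to\infty$, then Theorem~\ref{thm:clt} applies.
\item[(b)] If $\Lambda_n\to\Lambda\in(0,\infty)$ and $p/n\to y\in[0,\infty)$, then $\tr(\R^2)-\mu_n\cid2y\mathcal N+2\Pi_\Lambda$.
\item[(c)] Let $\Lambda_n\to0$ and $p=O(n)$.
\begin{itemize}
\item[(i)] If $\alpha<2$, then $(\tr(\R^2)-p)/(2d_n)\cid\mathcal S_\gamma$.
\item[(ii)] If $\alpha>2$ and $H_n(p/n)\to\varrho\in[0,\infty]$, then
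\[
\frac{\tr(\R^2)-\mu_n}{2p/n}\cid\mathcal N+\varrho^{1/\gamma}\mathcal S_\gamma\quad(\varrho<\infty),\qquad
\frac{\tr(\R^2)-\mu_n}{2d_n}\cid\mathcal S_\gamma\quad(\varrho=\infty).
\]
\item[(iii)] If $\alpha=2$ and $p\ge n^\eta$ for some $\eta>0$, then $S_n/b-Nm\cid\mathcal S_1$ with $b=d_n$.
\end{itemize}
\end{itemize}
\end{theorem}

In (b), $y>0$ can occur only for $\alpha=3$. For $y=0$ the limit is the one found in \cite{HHS}. Tail indices $\alpha\ge4$ are covered by Theorem~\ref{thm:clt} and Corollary~\ref{cor:univ}.

\begin{remark}\label{rem:pareto}
Let $\P(|X|>x)\sim cx^{-\alpha}$. By Lemma~\ref{lem:tail}, the norming in the purely stable cases is
\[
d_n\sim\big(\Lambda_n\log(1/\Lambda_n)\big)^{2/\alpha}.
\]
This is $o(\sigma_n)$. If $\alpha>2$, $\E X^2=1$ and $p=o(n)$, then
\[
\Lambda_n\sim\tfrac12c^2p^2n^{1-\alpha},\qquad H_n(p/n)\sim\tfrac14\alpha c^2\,p^{2-\alpha/2}n^{1-\alpha/2}\log(n/p).
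\]
The last formula gives the threshold $p_{\rm low}$.
\end{remark}

The row term in \eqref{LK} vanishes in all cases of Theorem~\ref{thm:phase}. It cannot be dropped in general, as Student's law with two degrees of freedom already shows.

\begin{theorem}\label{thm:two}
Let $\E X=0$ and $\P(|X|>x)\sim cx^{-2}$, so that $\Lambda_n\sim p^2/(2n\log^2n)$. If $p/\log n\to\infty$ and $\Lambda_n\to0$, then the conclusion of Theorem~\ref{thm:phase}(c)(iii) holds. If $p/\log n\to\varrho\in[0,\infty)$ and $b=p/n$, then $S_n/b-Nm$ converges in distribution to the law with characteristic exponent
\[
-\frac{\theta^2}8+\frac\varrho2\int_0^\infty\chi_\theta(x)\frac{dx}{x^2}+\varrho\int_0^1\Big(\e^{-\I\theta u/2}-1+\frac{\I\theta u}2\Big)\frac{du}{u^2}.
\]
\end{theorem}

\subsection{Pearson's correlation matrix}
Let $\widetilde\R$ be the matrix obtained by subtracting the sample mean from each row before normalizing, and let $\tilde\mu_n=p+p(p-1)/(n-1)$.

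\begin{corollary}\label{cor:pearson}
Let $X$ have a continuous law with finite variance and arbitrary mean, and compute $\xi$, $\sigma_n$ and so on from $X-\E X$. Then Corollary~\ref{cor:univ} and the cases $\alpha>2$ of Theorem~\ref{thm:phase}(b),(c) hold with $\tr(\widetilde\R^2)-\tilde\mu_n$ in place of $\tr(\R^2)-\mu_n$. If $\sigma_n\to\infty$, then $(\tr(\widetilde\R^2)-\tilde\mu_n)/\sigma_n\cid N(0,1)$.
\end{corollary}

Hence $x^3\P(|X|>x)\to0$ implies the universal CLT for $\widetilde\R$ at every rate $p\to\infty$. For continuous laws this removes the growth conditions imposed in \cite{CPW} for $3<\alpha\le5$.

\section{Discussion}\label{sec:disc}
The simulations in \cite{HHS} suggested non-Gaussian behavior below the critical dimension. Theorem~\ref{thm:phase} confirms this for $\alpha<2$, and for $2<\alpha<3$ down to the second threshold. Below that threshold, the collisions that dominate the variance are too rare to be seen, and the universal CLT returns.

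In case (c)(i) the result extends to other linear spectral statistics. Indeed $\tr((\R-\mathbf I)^2)\cip0$ and $\tr(\R-\mathbf I)=0$. Taylor's formula therefore gives $(\tr h(\R)-ph(1))/d_n\cid h''(1)\mathcal S_\gamma$ for every $h$ that is twice differentiable at $1$. This includes the log-determinant.

Apart from this case, we do not treat higher powers of $\R$. We also do not treat laws outside (A), such as one-sided laws with $\alpha=1$. For $\alpha=2$ and $p=n^{o(1)}$, Theorem~\ref{thm:main} applies to every slowly varying factor in the tail, but we evaluate the exponent only when that factor has a positive finite limit.

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The contribution of one pair}
Assume \eqref{B} and put
\[
K=D^\circ+\widehat W,\qquad \Xi=K+J,\qquad \Xi^0=K_{12}+\sum_t(f_{12t}-1)_+ .
\]
We sum \eqref{dec} over $i<j$ and apply Hoeffding's decomposition to $D$ and $W$. The sum of $(W-\widehat W)^\circ_{ij}$ has $L^2$ norm at most $\sqrt N\|W-\widehat W\|_2\to0$. Hence
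\begin{equation}\label{hoef}
\frac{S_n}b=Nm+\sum_iA_i+\sum_{i<j}\Xi_{ij}+\Big[N\E W_{12}+(p-1)\sum_i\big(W^{(1)}_i-\E W_{12}\big)\Big]+o_\P(1).
\end{equation}

\begin{lemma}\label{lem:pair}
Assume \eqref{B}.
\begin{itemize}
\item[(a)] The kernels $K$ and $J$ satisfy {\rm(U2)}.
\item[(b)] $N\E[\e^{\I\theta\Xi^0}-1]=-\theta^2Nm^2+Nn\E\chi_\theta(f)+o(1)$.
\item[(c)] Let $h$ be bounded and uniformly continuous. If \eqref{T2} holds, or if $h$ has a limit at $+\infty$, then $N\E|h(\Xi_{12})-h(\Xi^0)|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\one\{J_{12}\ne0\}\le D_{12}^2+\hat D_{12}^2$. By Lemmas~\ref{lem:D} and~\ref{lem:W}, $\E v\lesssim p^{-2}$, $p\|K\|_\op\to0$, and
\[
\E v^2\lesssim\E[D_{12}^2D_{13}^2]+\E[\hat D_{12}^2\hat D_{13}^2]+\|D^{(1)}\|_4^4+\|\widehat W\|_4^4=o(p^{-3}).
\]

(b) Let $\rho=D'+m-D^{(1)}_1-D^{(1)}_2+\widehat W_{12}$. Then $\rho+(f_*\wedge1)=K_{12}$ is centered. Also $\Xi^0=f_*+\rho$ unless two of the $f_{12t}$ exceed $1$. By comparison, that event has probability $O(\hat r^2)=o(1/N)$.

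By Lemmas~\ref{lem:D} and~\ref{lem:W}, $p\rho$ is bounded in $L^4$ and $p(\rho-\widehat W_{12})\cip0$. Hence $\E\rho^2=2m^2+o(p^{-2})$. Moreover $p(f_*\wedge1)$ is bounded in $L^2$ and tends to $0$ in probability, so $\|f_*\wedge1\|_{4/3}=o(1/p)$. Now
\[
\E[\e^{\I\theta(f_*+\rho)}-1]=\E\chi_\theta(f_*)+\E[\e^{\I\theta\rho}-1-\I\theta\rho]+\E[(\e^{\I\theta f_*}-1)(\e^{\I\theta\rho}-1)].
\]
The second term is $-\theta^2m^2+o(p^{-2})$, and the third is $o(p^{-2})$ by H\"older's inequality. For the first term, $|\chi_\theta(x)|\lesssim(x\wedge1)^2$ gives
\[
\Big|\sum_t\chi_\theta(f_{12t})-\chi_\theta(f_*)\Big|\lesssim(f_*\wedge1)D' .
\]
The right side has expectation $o(p^{-2})$, again by H\"older's inequality.

(c) We have $\Xi_{12}=\Xi^0$ unless some $\hat f_{12s}>1$, an event of probability at most $\hat r=O(1/N)$. There are two such indices with probability at most $\hat r^2$. If $s$ is the only one, then
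\[
|\Xi_{12}-\Xi^0|\le2\sqrt{f_*}\;\frac{|\sum_{t\ne s}\kappa_{12t}|}{(V_1-Z_{1s}^2)^{1/2}(V_2-Z_{2s}^2)^{1/2}} .
\]
The fraction is independent of column $s$, and it tends to $0$ in probability by Lemmas~\ref{lem:W}(c) and~\ref{lem:norm}(b). So for each $\eta>0$, outside an event of probability $o(1/N)$,
\[
|\Xi_{12}-\Xi^0|\le\eta\sqrt{f_*}\qquad\text{and}\qquad|\Xi^0-f_*|\le\eta .
\]
On $\{f_*\le M\}$ we use uniform continuity and let $\eta\to0$. On $\{f_*>M\}$ both variables are at least $M/2$, and either hypothesis makes the contribution vanish as $M\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
First assume only \eqref{T1}. Since $p=O(n)$, Lemmas~\ref{lem:W}(a) and~\ref{lem:scale} give $N\|W^{(1)}\|_2\to0$. So the bracket in \eqref{hoef} is negligible. We have $\E A=0$ and $\|A\|_4=O(1)$, whence
\[
|\E\e^{\I\theta A}-1|\lesssim\E[A^2\wedge1]+\|A\|_4\P(|A|>1)^{3/4}=O(p^{-3/4}).
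\]
Thus (U1) holds, and Proposition~\ref{prop:U} yields
\begin{equation}\label{pre}
\Phi_n(\theta):=\E\e^{\I\theta(S_n/b-Nm)}=\exp\big\{p\E[\e^{\I\theta A}-1]+N\E[\e^{\I\theta\Xi_{12}}-1]\big\}+o(1).
\end{equation}

If \eqref{T2} holds as well, Lemma~\ref{lem:pair} turns \eqref{pre} into \eqref{LK}. By \eqref{T1} and \eqref{T2}, the infinitely divisible laws on the right of \eqref{LK} are tight after a shift. By L\'evy's continuity theorem, so is $S_n/b$.

For the converse, suppose that $S_n/b$ is tight after a shift. Given $\eta\in(0,1)$, choose $\theta_0\in(0,1]$ such that $|\Phi_n(\theta)|\ge\e^{-\eta}$ for all $n$ and $|\theta|\le\theta_0$. This bound persists at every larger scale. Let
\[
h(x)=\frac1{\theta_0}\int_0^{\theta_0}(1-\cos\theta x)\,d\theta=1-\frac{\sin\theta_0x}{\theta_0x}.
\]
Consider any sequence of scales $b'\ge b$ at which \eqref{T1} holds. Take minus the logarithm of the modulus in \eqref{pre} and average over $[0,\theta_0]$. The integrands are uniformly bounded, and $h$ has a limit at infinity. So Lemma~\ref{lem:pair} gives, at the scale $b'$,
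\begin{equation}\label{avg}
\tfrac13\theta_0^2Nm^2+Nn\E h(f)+p\E h(A)\le\eta+o(1).
\end{equation}

The left side of \eqref{T1} is continuous in the scale and tends to $0$ as the scale tends to infinity. Suppose it is unbounded at $b$. Then for any prescribed $M$ we can choose $b'\ge b$, along a subsequence, at which it equals $M$. Since $h(x)\ge c\theta_0^2(x^2\wedge1)$, this contradicts \eqref{avg} for large $M$. So \eqref{T1} holds at $b$. Finally, \eqref{avg} with $b'=b$ and the bound $h(x)\ge1/2$ for $|x|\ge2/\theta_0$ give \eqref{T2}, because $\eta$ was arbitrary. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}
Take $b=\frac12(\sigma_n^2+\tau_n^2)^{1/2}\to\infty$. Then $m=1/(nb)$, $r=n\beta_4^2/b^2$ and $A=J=0$, and \eqref{B} holds. By exchangeability, $W^{(1)}_i=\beta_{1,1}(U_i^2-1)/b$. Hence \eqref{hoef} becomes
\[
\frac{S_n-\E S_n}b=\sum_iA_i^*+\sum_{i<j}K_{ij}+o_\P(1),\qquad A_i^*=\frac{(p-1)\beta_{1,1}}b\big(U_i^2-\E U_i^2\big).
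\]
Here $p\E(A_1^*)^2=\tau_n^2/(4b^2)\le1$. By Lemma~\ref{lem:norm}(c), $p\E(A_1^*)^4\lesssim p\,(\E(A_1^*)^2)^2\to0$. Also $f\le1/b\to0$. By Proposition~\ref{prop:U} and Lemma~\ref{lem:pair}, the characteristic function is $\e^{-\theta^2w_n/2}+o(1)$, where
\[
w_n=2Nm^2+Nr+\frac{\tau_n^2}{4b^2}=\frac{\sigma_n^2+\tau_n^2}{4b^2}+o(1)\to1 .
\]
This proves the theorem. The same argument with $b=\sigma_n/2$ and without the $A_i^*$ shows that
\begin{equation}\label{degclt}
\frac2{\sigma_n}\sum_{i<j}(R_{ij}^2)^\circ\cid N(0,1).
\end{equation}
\qed

\subsection{Proof of Corollary~\ref{cor:univ}}
We first record bounds that hold for finite variance and any $b\ge p/n$. Let $B=\sum_t\E[(f_{12t}-1)_+\mid\x_1]$. Then
\begin{equation}\label{Bdef}
D_1^{(1)}=\frac1{nb}-B,\qquad m=\frac1{nb}-\E B,\qquad A=-(p-1)(B-\E B).
\end{equation}
The variables $nY_{11}^2$ have mean $1$ and converge in law to $X^2/\E X^2$, so they are uniformly integrable. Since $nb\to\infty$ and $\sum_tY_{1t}^2=1$,
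\begin{equation}\label{Bbd}
0\le B\le b^{-1}\E[Y_{11}^2;Y_{11}^2>b]=o(1/p),\qquad\text{and so}\qquad p\E A^2=o(p^2\E B).
\end{equation}

Now take $b=p/n$. Then $Nm^2\to1/2$, and \eqref{crit} says that $Nr\to0$ and $N\E B\to0$. If this holds, \eqref{LK} and \eqref{Bdef} give \eqref{univ}.

Conversely, assume \eqref{univ}. Then \eqref{LK} holds, and its first term already equals $-\theta^2/2+o(1)$. Taking moduli and averaging over $\theta\in[0,1]$ gives $Nr\to0$ and $p\E[A^2\wedge1]\to0$. By \eqref{Bbd}, $|A|\le1$ for large $n$. So the last two terms of the exponent vanish, and $S_n/b-Nm\cid N(0,1)$. Comparing this centering with that of \eqref{univ} gives $N\E B\to0$.

Finally, the left side of \eqref{crit} is at most $n^3\beta_4^2$, and it is of this order if $p\asymp n$. By Lemma~\ref{lem:comp}, $\beta_4\asymp\E[(X/a_n)^4\wedge1]$, and $a_n^2\asymp n$. Hence $n^3\beta_4^2\to0$ if and only if $x^3\P(|X|>x)\to0$. \qed

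\subsection{Proof of Theorem~\ref{thm:phase}}
By Lemma~\ref{lem:tail}(a), $\beta_4\asymp q_n$. So $\sigma_n^2\asymp\Lambda_n+p^2/n^2$, which proves (a).

For (b) take $b=1$. Then $A=0$, $Nm=(\mu_n-p)/2$, $Nm^2\to y^2/2$ and $Nr\asymp\Lambda_n$. The measures $u^2\P(Y_{11}^2\in du)/q_n$ converge weakly on $[0,1]$ to $u^2\nu(du)$, and $\chi_\theta(x)/x^2$ extends continuously to $[0,1]$. Hence $Nn\E\chi_\theta(f)\to\log\E\e^{\I\theta\Pi_\Lambda}$, and \eqref{LK} gives the claim.

We turn to (c). For fixed $x>0$ we have $H_n(x)\le Nn\beta_4^2/x^2\to0$, so $d_n\to0$. We also have
\begin{equation}\label{Hlow}
H_n(x)\ge Nnq_n\bar F_n(2x).
\end{equation}
If $p^2nq_n\to\infty$, then \eqref{Hlow} gives $H_n(M/a_n^2)\to\infty$ for every $M$, so $a_n^2d_n\to\infty$. This covers (i) and (iii). In (ii) with $\varrho=\infty$, the same conclusion follows from $d_n\ge p/n$.

In these cases Lemma~\ref{lem:tail}(b) gives $H_n(xd_n)/H_n(d_n)\to x^{-\gamma}$, and hence $H_n(d_n)\to1$. Therefore, for $b=d_n$ and $h$ as in that lemma,
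\begin{equation}\label{lev}
Nn\E h(f)\to\int_0^\infty h(x)\gamma x^{-\gamma-1}dx .
\end{equation}
In particular $Nr=O(1)$, and the first term in \eqref{T2} behaves as required. It remains to control the Gaussian term, the row term and the centering.

(i) Since $\gamma<1$, \eqref{lev} applies to $h(x)=x\wedge1$. So $Nm$ converges, $Nm^2\to0$ and $p\E A^2\lesssim p^3m^2\to0$. Adding $\I\theta Nm$ to the exponent in \eqref{LK} gives the exponent of $\mathcal S_\gamma$ in the limit.

(ii) Along a subsequence on which $p/n$ is bounded below, $n^3\beta_4^2\lesssim\Lambda_n\to0$. Then $\varrho=0$ and Corollary~\ref{cor:univ} applies. So we may assume $p/n\to0$.

If $\varrho<\infty$, take $b=p/n$. Then \eqref{lev} holds with an additional factor $\varrho$. If $\varrho=\infty$, take $b=d_n$. Then $p/(nb)\to0$, because $H_n(Mp/n)\sim M^{-\gamma}H_n(p/n)\to\infty$ for every $M$. In both cases $N\E B=Nn\E(f-1)_+$ converges, since $\gamma>1$. By \eqref{Bdef} and \eqref{Bbd},
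\[
p\E A^2\to0,\qquad Nm^2=\tfrac12\big(p/(nb)\big)^2+o(1).
\]
Centering at $N/(nb)=Nm+N\E B$ replaces $x\wedge1$ by $x$ in $\chi_\theta$. The claim follows from \eqref{LK}.

(iii) By Lemma~\ref{lem:tail}(a), $q_n=n^{-1+o(1)}$ and $\bar F_n(2d_n)=n^{-1+o(1)}/d_n$. So \eqref{Hlow} gives $d_n\ge p^2n^{-1+o(1)}$. Hence $m\le1/(nd_n)\le p^{-2}n^{o(1)}$. It follows that $Nm^2\to0$ and $p\E A^2\lesssim p^3m^2\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:two}}
We may take $c=1$. With $\ell=\log n$ we have $a_n^2\sim n\ell$, $q_n\sim1/(n\ell)$, and $n\ell\,\P(Z^2>z)\to1/z$ for $z>0$. For any $b$ put
\[
w(u)=n\int_0^{b/u}\bar F_n(x)\,dx\in[0,1],\qquad\Omega=\sum_tY_{1t}^2w(Y_{1t}^2).
\]
Then $D^{(1)}_1=\Omega/(nb)$. By Lemma~\ref{lem:tail}(a), $w$ is Lipschitz as a function of $\log u$, with constant $O(1/\ell)$. Let
\[
\bar w=n\E[\zeta w(\zeta)],\qquad \Omega'=\frac1{V_1}\sum_tZ_{1t}^2\big(w(\zeta_{1t})-\bar w\big)\in[-1,1].
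\]
Since $|\log(Y_{1t}^2/\zeta_{1t})|\le|\log V_1|$, Lemma~\ref{lem:norm}(b) gives $\|\Omega-\bar w-\Omega'\|_2=O(1/\ell)$. The inequality $\e^{-x}\le1-x+x^2/2$ for $x\ge0$, Chernoff's bound and $n\E\zeta^2\asymp1/\ell$ give $\P(V_1<1/2)\le\e^{-c\ell}$.

Fix $\eta\in(0,1)$ and call an entry \emph{big} if $Z_{1t}^2>\eta$. There is one big entry with probability $O(1/\ell)$, and there are several with probability $O(\ell^{-2})$. The sum of $\zeta_{1t}(w(\zeta_{1t})-\bar w)$ over the other entries has mean $O(1/\ell)$ and variance at most $C\eta/\ell$, where $C$ does not depend on $\eta$. Hence
\begin{equation}\label{nobig}
\E[(\Omega')^2;\ \text{no big entry}]\le C\eta/\ell+o(1/\ell).
\end{equation}
It follows that $\|\Omega'\|_2=O(\ell^{-1/2})$ and, as $\eta$ is arbitrary, $\|\Omega'\|_1=o(\ell^{-1/2})$. Thus
\begin{equation}\label{Om}
\Var\Omega\lesssim1/\ell,\qquad\|\Omega-\E\Omega-\Omega'\|_2=o(\ell^{-1/2}).
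\end{equation}

Let $p/\ell\to\infty$. By Theorem~\ref{thm:phase} we may assume $p\le n^{1/3}$. Then $p^2nq_n\to\infty$, so \eqref{lev} holds with $b=d_n\asymp p^2/(n\ell)$. Moreover $pm\le p/(nb)\asymp\ell/p\to0$, and $p\E A^2\lesssim p(\ell/p)^2/\ell\to0$. This proves the first claim.

Now let $p/\ell\to\varrho<\infty$ and $b=p/n$. By Lemma~\ref{lem:tail}(a), $w(n^{-s})\to s$ for $s\in[0,1)$. Also $n\E[\zeta;\zeta\le n^{-s}]\to1-s$ for $s\in(0,1)$. Hence $\bar w\to1/2$, so $pm=\E\Omega\to1/2$ and $Nm^2\to1/8$. By Lemma~\ref{lem:tail}(b), $H_n(p/n)\to\varrho/2$. This gives the first two terms of the exponent.

For the third, let $h(x)=\e^{\I\theta x}-1-\I\theta x$ and note that $A=(1-1/p)(\Omega-\E\Omega)$. Since $|h(x)-h(x')|\lesssim|x-x'|(|x|+|x'|)$, \eqref{Om} gives $p\E h(A)=p\E h(\Omega')+o(1)$. Suppose there is exactly one big entry, with $Z_{1t}^2=z$. Then $w(z\wedge1)\to0$, and the other squared entries sum to $1+o_\P(1)$. So $\Omega'=-z/(2(1+z))+o_\P(1)$. Using \eqref{nobig} and letting $\eta\to0$, we obtain
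\[
p\E h(\Omega')\to\varrho\int_0^\infty h\Big(-\frac z{2(1+z)}\Big)\frac{dz}{z^2}=\varrho\int_0^1h(-u/2)\frac{du}{u^2}.
\]
Conditions \eqref{T1} and \eqref{T2} hold by these estimates, and \eqref{LK} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:pearson}}
We may assume $\E X=0$. By exchangeability, $\E[\widetilde R_{12}^2\mid\x_1]=1/(n-1)$, as in \cite{CPW}. So $\tr(\widetilde\R^2)-\tilde\mu_n=2\sum_{i<j}(\widetilde R_{ij}^2)^\circ$. The identity
\[
\widetilde R_{12}^2\,(1-U_1^2/n)(1-U_2^2/n)=(R_{12}-U_1U_2/n)^2
\]
gives
\[
|\widetilde R_{12}^2-R_{12}^2|\le n^{-1}\widetilde R_{12}^2(U_1^2+U_2^2)+2n^{-1}|R_{12}U_1U_2|+n^{-2}U_1^2U_2^2 .
\]
Both correlations are bounded by $1$ and have second moment $O(1/n)$, so their $L^3$ norms are $O(n^{-1/3})$. By H\"older's inequality and Lemma~\ref{lem:norm}(c), $\|\widetilde R_{12}^2-R_{12}^2\|_2=O(n^{-4/3})$. Therefore
\[
\tr(\widetilde\R^2)-\tilde\mu_n=2\sum_{i<j}(R_{ij}^2)^\circ+o_\P(p/n).
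\]
The last claim now follows from \eqref{degclt}. If $p=O(n)$, then $\beta_{1,1}=o(n^{-2})$ shows that $\E\tr(\R^2)-\mu_n$ and $\tau_n$ are $o(p/n)$. So the right side equals $\tr(\R^2)-\mu_n+o_\P(p/n)$. All normings in question are at least of order $p/n$, which proves the other claims. \qed

\section{Proofs for Section~\ref{sec:prelim}}\label{sec:proofs2}

\subsection{Proof of Lemma~\ref{lem:norm}}
(a) We have $n\E[\lambda Z^2\wedge1]=G(a_n/\sqrt\lambda)/G(a_n)$. By Potter's bounds this is at most $C\lambda^\delta$ for $\lambda\le1$, and at least $c\lambda^\delta$ for $1\le\lambda\le a_n^2$. It remains to use $\varphi(\lambda)\le\exp(-\frac12\E[\lambda Z^2\wedge1])$.

(b) We have
\[
\P(V'>x)\le2n\E[(Z^2/x)\wedge1],\qquad\P(V'\le1/\lambda)\le\e\,\varphi(\lambda)^{n/2},
\]
and $\varphi(a_n^2)=\E\e^{-X^2}<1$. Together with (a), this gives the three bounds. Under (A1), both $n\P(|Z|>1)$ and $\Var(\sum_t\zeta_{1t})$ are at most $\vep(a_n)\to0$.

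(c) For fixed $M\ge1$, the sum $\sum_tZ_{1t}\one\{|Z_{1t}|\le M\}$ has bounded mean and variance. Also $n\P(|Z|>M)\lesssim M^{-2\delta}$. So $U_1=V_1^{-1/2}\sum_tZ_{1t}$ is tight, and Lemma~\ref{lem:GGM} bounds its moments. Under (A1) the same lemma gives $U_1\cid N(0,1)$, which proves the remaining claims.

Under (A2), consider for $k=1,2$ the following event. Exactly $k$ of the $|Z_{1t}|$ exceed $1$; these entries have a common sign and modulus in $[M,2M]$; and the sum and the sum of squares of the other entries are at most $C$ in modulus. By regular variation and Chebyshev's inequality, we can fix $C$ so that for each $M>1$ both events have probability bounded below. For large $M$ we have $U_1^2\le1.2$ on the first event and $U_1^2\ge1.6$ on the second. \qed

\subsection{Proof of Lemma~\ref{lem:comp}}
Let $V'=\sum_{t>k}Z_{1t}^2$. For $t\le k$ we have $Y_{1t}^2\le\zeta_{1t}\max(1,1/V')$. By independence and Lemma~\ref{lem:norm}(b), the event $\{V'>a_n^{-2}\}$ contributes at most $C\E F(\zeta_{11},\dots,\zeta_{1k})$.

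Choose $c_0\in(0,1]$ with $\P(X^2\ge c_0)\ge1/2$. Then
\[
F(1,\dots,1)\le2^k(a_n^2/c_0)^d\,\E F(\zeta_{11},\dots,\zeta_{1k}).
\]
The complementary event has exponentially small probability and $a_n$ grows polynomially, so the upper bound follows. For $k=1$, the lower bound follows from $Y_{11}^2\ge\zeta_{11}/(1+V')$ and the tightness of $V'$. \qed

\subsection{Proof of Lemma~\ref{lem:tail}}
(a) With $V'=V_1-Z_{11}^2$ we have
\[
\bar F_n(u)=\E\,\bar F\big(a_n^2V'u/(1-u)\big).
\]
The event $\{V'\le a_n^{-2}\}$ is negligible, since its probability is exponentially small. For all $x,v>0$ the ratio $\bar F(xv)/\bar F(x)$ lies between $c\min(1,v^{-\gamma-1})$ and $C\max(1,v^{-\gamma-1})$. As $x\to\infty$ it tends to $v^{-\gamma}$, locally uniformly in $v$.

By Lemma~\ref{lem:norm}(b), this gives the two-sided bound and
\[
\bar F_n(u_n)\sim\E[(V')^{-\gamma};V'>a_n^{-2}]\;\bar F\big(a_n^2u_n/(1-u_n)\big).
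\]
Taking $u_n=1/2$ identifies the first factor, which tends to $1$ if $\alpha\ge2$. In particular $\bar F_n(u)/q_n\to\nu((u,1))$, and Potter's bounds give the convergence of the integrals. For $\alpha<2$, the choice $h(u)=u$ gives $1/(nq_n)\to\int u\,\nu(du)=\pi\gamma/\sin(\pi\gamma)$.

(b) Let $I(h)$ denote the integral. Suppose $z\to0$ and $a_n^2z\to\infty$. By (a), $\bar F_n(zx)/\bar F_n(z)\to x^{-\gamma}$, and this ratio is at most $C\max(x^{-\gamma-\eta},x^{-\gamma+\eta})$ for any $\eta>0$. Hence
\begin{equation}\label{onevar}
\E h(Y_{11}^2/z)/\bar F_n(z)\to I(h).
\end{equation}
Conditioning on $Y_{21}$ and using (a), we get for every $\eta>0$
\[
\liminf\frac{\P(\xi>b)}{q_n\bar F_n(b)}\ge\int_\eta^1u^\gamma\,\nu(du).
\]
The right side diverges as $\eta\to0$. So we can choose $M=M_n\to\infty$ such that $\log M=o(\log(1/b))$ and $M^kq_n\bar F_n(b)=o(\P(\xi>b))$.

By (a) and \eqref{onevar}, the event $\{Y_{21}^2\le Mb\}$ contributes to $\E|h(\xi/b)|$ at most
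\[
Cb^{-k}\,\E Y_{11}^{2k}\;\E[Y_{21}^{2k};Y_{21}^2\le Mb]\lesssim M^kq_n\bar F_n(b).
\]
On the complement, \eqref{onevar} holds uniformly for $z=b/Y_{21}^2$. Thus
\[
\E h(\xi/b)=(I(h)+o(1))\,\E[\bar F_n(b/Y_{21}^2);Y_{21}^2>Mb]+o(\P(\xi>b)).
\]
Comparing with the case $h=\one_{(1,\infty)}$ proves the first claim. If $\P(|X|>x)\sim cx^{-\alpha}$, then by (a) the last expectation is asymptotic to $q_nb^{-\gamma}\E[Y_{21}^{2\gamma};Y_{21}^2>Mb]$. Integration by parts shows that this is asymptotic to $q_n^2b^{-\gamma}\gamma\log(1/b)$. \qed

\subsection{Proof of Lemma~\ref{lem:scale}}
We have $\phi(u)=u/n$ for $u\le1$, and $\phi(u)=G(a_n/\sqrt u)$ for $u\ge1$. By concavity, $\phi(\zeta/b)\ge\zeta\phi(1/b)$. So $\phi(1/b)\le\hat m\to0$, and therefore $a_n^2b\to\infty$. The definition of $\vep$ gives
\begin{equation}\label{psiphi}
\psi(u)\le\vep\big(a_n/\sqrt{u\vee1}\big)\,\phi(u),\qquad u\le a_n^2 .
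\end{equation}

Assume (A2). Then $\phi(u)\lesssim\psi(u)$ for $u\ge1$, and $n\P(|Z|>1)\ge c$. For $b\le1$, splitting at $\zeta=b$ gives $\hat m\lesssim\hat r+\phi(1/b)\lesssim\hat r$. For $b>1$ we have $\hat r\ge c/(nb^2)=cn\hat m^2$. In both cases $p\hat m\to0$, and all claims follow.

Assume (A1). Then $\vep_n\to0$, and \eqref{psiphi} gives $p\psi(1/b)\le\vep_np\hat m\to0$. For the last claim fix $M\ge1$. The event $\{\hat f>M/p\}$ contributes at most $p\hat r/M$ to $n\E g(\hat f)$.

On the complement, $g(\hat f)\le(M^2/p)(p\hat f/M)^2$, and the smaller of $\zeta_{11},\zeta_{21}$ is at most $(Mb/p)^{1/2}$. So this part contributes at most
\[
\frac{2M^2}p\,n\E\Big[\psi\Big(\frac{p\zeta}{Mb}\Big);\ \zeta\le(Mb/p)^{1/2}\Big].
\]
Since $n\min(1,a_n^{-4}b^{-1})\lesssim\hat m\lesssim1/p$, we have $a_n^4b/p\to\infty$. The argument of $\psi$ is therefore $o(a_n^2)$. By \eqref{psiphi} and concavity, the display is $o(M\hat m)$. Hence $pn\E g(\hat f)\le C/M+o(1)$, and we let $M\to\infty$. \qed

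\subsection{Proof of Lemma~\ref{lem:D}}
(a) By comparison it suffices to work with $\hat f$. Let $\Phi=\sum_t\phi(\zeta_{1t}/b)$ and $\Psi=\sum_t\psi(\zeta_{1t}/b)$. Then $\hat D^{(1)}_1=\Phi$ and $\E[\hat D_{12}^2\mid\x_1]\le\Psi+\Phi^2$. The summands of $\Phi$ are independent and lie in $[0,\hat m]$, so $\E\Phi^4\lesssim\hat m^4$. Also
\[
\E\Psi^2\le\hat r^2+\hat r\,\psi(1/b)=o(p^{-3}).
\]
This proves the bounds on $D$, $\hat D$ and $D^{(1)}$. Finally, $(D')^2\le\sum_{s\ne t}(f_{12s}\wedge1)(f_{12t}\wedge1)$, and the second moment of this sum is $O((\hat r+\hat m^2)^2)=O(p^{-4})$.

(b) For $\eta\le1$ we have $\P(f_*>\eta/p)\le\eta^{-2}pn\E g(f)\to0$, by comparison and Lemma~\ref{lem:scale}. The same holds for $\hat f$. Under (A2) the other claims follow from $pm\to0$.

Under (A1), with probability tending to one,
\[
D_{12}=\frac1{V_1V_2}\sum_t(\hat f_{12t}\wedge p^{-1}).
\]
Note that $(u\wedge p^{-1})^2\le g(u)/p$ and $0\le(u\wedge1)-(u\wedge p^{-1})\le g(u)$. So the sum has mean $\hat m+o(1/p)$ and variance $o(p^{-2})$. Hence $p(D_{12}-\hat m)\cip0$. The convergence holds in $L^1$ by (a), and the claims follow.

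(c) Write $D=L+D^-$, where $L_{ij}=\sum_tg(f_{ijt})$. Then $0\le D^-_{12}\le\sum_t(f_{12t}\wedge p^{-1})$, so $pD^-$ is bounded in $L^4$ by comparison. Since $p\E L_{12}\to0$, part (b) gives $p\|D^--m\|_2\to0$. It remains to show $p\|L\|_\op\to0$.

Let $\hat L_{ij}=\sum_tg(\hat f_{ijt})$. By comparison,
\[
\|L\|_\op^4\le\E[L_{12}L_{23}L_{34}L_{41}]\lesssim\E[\hat L_{12}\hat L_{23}\hat L_{34}\hat L_{41}].
\]
The right side is the fourth power of the Schatten $4$-norm of $\hat L$. We bound this norm separately on each Hoeffding component.

The constant component is $n\E g(\hat f)=o(1/p)$. Since $\E[g(\hat f)\mid\x_1]\le\phi(1/b)\le\hat m$, the linear components have squared $L^2$ norm at most $\hat m\,n\E g(\hat f)=o(p^{-2})$. The degenerate component is an orthogonal direct sum, over the columns, of $n$ copies of an operator with squared Hilbert--Schmidt norm at most $\hat r/n$. The fourth power of its Schatten $4$-norm is therefore at most $\hat r^2/n=o(p^{-4})$. \qed

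\subsection{Proof of Lemma~\ref{lem:W}}
\emph{Step 1: one entry.} Let $\omega(\lambda)=\lambda^{\delta/2}+\lambda^2$. For $0<\lambda\le a_n^2$, $q\in\{1,2,4\}$, $j\in\{1,2\}$, $x\ge b\wedge1$ and $x'=x\wedge1$, we claim that
\begin{align}
\E[\lambda Z^2\e^{-q\lambda Z^2};\zeta\le x]&\lesssim\omega(\lambda)\,\E[\zeta;\zeta\le x],\label{o1}\\
\big|\E[\sqrt\lambda\,Z\e^{-q\lambda Z^2};\zeta\le x]\big|&\lesssim\omega(\lambda)\,\vep_n\sqrt{x'}\,\phi(1/x'),\label{o2}\\
n\E\big[(\lambda Z^2\wedge1)^{j/2}\zeta^{-j/2}\phi(\zeta/b)\big]&\lesssim\omega(\lambda)\,\hat m .\label{o3}
\end{align}
The bound \eqref{o1} is immediate for $x<1$. For $x\ge1$ it follows from Lemma~\ref{lem:norm}(a).

For \eqref{o2} with $x<1$, use $|\e^{-q\lambda Z^2}-1|\le q\lambda Z^2$ and the definition of $\vep$ at $y=a_n\sqrt x$. For $x\ge1$ and $\lambda\ge1$, do the same on $\{|Z|\le1\}$ and add $\P(|Z|>1)\le\vep_n/n$. For $x\ge1$ and $\lambda<1$, the definition of $\vep$ at $y=a_n/\sqrt\lambda$ gives the bound $C\vep_nG(y)\lesssim\vep_n\lambda^\delta/n$.

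In \eqref{o3}, the event $\{|Z|\le1\}$ contributes at most $\lambda^{j/2}\hat m$. On the complement, $\zeta=1$ and $\phi(1/b)\le\hat m$. There we use Lemma~\ref{lem:norm}(a), together with the Cauchy--Schwarz inequality and $n\P(|Z|>1)\le1$ if $j=1$.

\medskip
\emph{Step 2: one column.} Let $\lambda,\lambda'\in(0,a_n^2]$ and $q,q'\in\{1,2,4\}$. Put
\[
k_t=\sqrt{\lambda\lambda'}\,\kappa_{12t},\qquad w=\e^{-q\lambda Z_{11}^2},\qquad w'=\e^{-q'\lambda'Z_{21}^2},\qquad h(Z_{11})=\E[k_1w'\mid Z_{11}].
\]
Write $Z=Z_{11}$ and $u=\zeta_{11}/b$. Let $\bar\phi(u)$ equal $\phi(u)$ for $u>1$ and $(\phi(u)/n)^{1/2}$ for $u\le1$. By \eqref{o1} and \eqref{o2} with $x=1/u$,
\[
\E[k_1^2w'\mid Z]\lesssim\omega(\lambda')\frac{\lambda Z^2}{\zeta}\phi(u),\qquad|h(Z)|\lesssim\omega(\lambda')\,\vep_n\Big(\frac{\lambda Z^2}\zeta\Big)^{1/2}\bar\phi(u).
\]
Since $\phi(u)\le\hat m$, \eqref{o3} yields
\begin{align}
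n\E[k_1^2ww']&\lesssim\omega(\lambda)\omega(\lambda')\,\hat m,\label{c1}\\
n\E[h^2w]&\lesssim\omega(\lambda)\omega(\lambda')^2\,\vep_n^2\,(\hat m^2+\hat m/n),\label{c2}\\
n|\E[k_1ww']|=n|\E[hw]|&\lesssim\omega(\lambda)\omega(\lambda')\,\vep_n\big(\hat m+(\hat m/n)^{1/2}\big).\label{c3}
\end{align}
In \eqref{c3} we used \eqref{o3} only on $\{\zeta_{11}>b\}$. On $\{\zeta_{11}\le b\}$ the indicator in $\kappa_{121}$ equals one, so the expectation factorizes. There \eqref{o2}, with $x=b$ for one factor and $x=1$ for the other, gives the bound $C\omega(\lambda)\omega(\lambda')\vep_n^2\bar\phi(1/b)/n$.

For $q=q'=4$ we also have, directly,
\begin{equation}\label{c4}
n\E[k_1^4ww']\le(1+\lambda)^2(1+\lambda')^2\,\hat r .
\end{equation}

\medskip
\emph{Step 3: the normalizers.} Since $\int_0^{a_n^2}\e^{-\lambda V}d\lambda=(1-\e^{-a_n^2V})/V$ and $|W|\le1/b$, we have
\begin{equation}\label{lap}
W_{12}=\int_0^{a_n^2}\!\!\int_0^{a_n^2}W_{\lambda\lambda'}\frac{d\lambda\,d\lambda'}{\lambda\lambda'}+\text{error},\qquad W_{\lambda\lambda'}=\e^{-\lambda V_1-\lambda'V_2}\sum_{s\ne t}k_sk_t .
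\end{equation}
The error has $L^4$ norm $O(\e^{-cn}/b)$. This is $o(m/n)$, because $1/b\le a_n^2(1\wedge b^{-1})\le a_n^2n\hat m$ for large $n$.

For iid variables $k_t$, the sum $\sum_{s\ne t}k_sk_t$ is four times the average of $\sum_{s\in I}k_s\sum_{t\notin I}k_t$ over all subsets $I$. The two factors are independent. Hence
\begin{equation}\label{decoup}
\begin{aligned}
\Big\|\sum_{s\ne t}k_sk_t\Big\|_2&\lesssim n\E k_1^2+(n\E k_1)^2,\\
\Big\|\sum_{s\ne t}k_sk_t\Big\|_4&\lesssim(n\E k_1^4)^{1/2}+n\E k_1^2+(n\E k_1)^2 .
\end{aligned}
\end{equation}
To bound $\|W_{\lambda\lambda'}\|_q$, apply \eqref{decoup} under the law tilted by $\e^{-q\lambda V_1-q\lambda'V_2}$. The columns remain iid under this law, and the normalizing constant of one column is at least $(\E\e^{-4X^2})^2$. The tilting produces the prefactor $(\varphi(q\lambda)\varphi(q\lambda'))^{n/q}$.

Lemma~\ref{lem:norm}(a) and \eqref{c1}--\eqref{c4} then give, with $E=\exp(-c\lambda^\delta-c(\lambda')^\delta)$,
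\[
\|W_{\lambda\lambda'}\|_2\lesssim(\lambda\lambda')^{\delta/2}E\,\hat m,\qquad\|W_{\lambda\lambda'}\|_4\lesssim E/p .
\]
By interpolation, $\|W_{\lambda\lambda'}\|_3\lesssim(\lambda\lambda')^{\delta/6}E/p$. Minkowski's inequality in \eqref{lap} gives
\begin{equation}\label{Wnorm}
\|W\|_2\lesssim m,\qquad\|W\|_3\lesssim1/p .
\end{equation}

Next, with $q'=1$,
\[
\E[W_{\lambda\lambda'}\mid\x_1]=\varphi(\lambda')^{n-2}\e^{-\lambda V_1}\sum_{s\ne t}h(Z_{1s})h(Z_{1t}).
\]
The same argument, with \eqref{c2} and \eqref{c3}, bounds its $L^2$ norm by $C(\lambda\lambda')^{\delta/2}E\,\vep_n^2(\hat m^2+\hat m/n)$. Integrating proves (a).

With $\lambda=\lambda'=q=q'=1$, \eqref{c1} and \eqref{c3} give
\[
\E\Big[\Big(\sum_{t\ge2}\kappa_{12t}\Big)^2\e^{-\sum_{t\ge2}(Z_{1t}^2+Z_{2t}^2)}\Big]\lesssim\hat m\to0 .
\]
The exponent is tight, so (c) follows.

\medskip
\emph{Step 4: the kernel $\widehat W$.} Under (A2) take $\widehat W=0$. Then (b) follows from \eqref{Wnorm} and $pm\to0$.

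Under (A1), let $\kappa^0_t=\kappa_{12t}\one\{|Z_{1t}|\vee|Z_{2t}|\le1\}$. Let $\hat\kappa_t$ be its degenerate part, as a kernel in $(Z_{1t},Z_{2t})$, and put $\widehat W_{12}=\sum_{s\ne t}\hat\kappa_s\hat\kappa_t$. This kernel is degenerate, and $\|\widehat W\|_4\lesssim\hat r^{1/2}+\hat m\lesssim1/p$ by \eqref{decoup}. As an operator it is an orthogonal direct sum of copies of $2\hat\kappa\otimes\hat\kappa$. So $\|\widehat W\|_\op\le2\E\hat\kappa_1^2\le2\hat m/n$.

The proofs of \eqref{c2} and \eqref{c3}, with the weights replaced by the indicators, give
\[
n\E\big(\E[\kappa_1^0\mid Z_{11}]\big)^2+(n\E\kappa^0_1)^2\lesssim\hat m^2+\hat m/n=o(1/p).
\]
Hence $(\sum_t(\kappa_t^0-\hat\kappa_t))^2$ and $\sum_t(\kappa^0_t-\hat\kappa_t)^2$ both have mean $o(1/p)$. Writing $\sum_{s\ne t}x_sx_t=(\sum_tx_t)^2-\sum_tx_t^2$, we obtain
\[
p\Big(\sum_{s\ne t}\kappa_s^0\kappa_t^0-\widehat W_{12}\Big)\cip0 .
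\]
With probability tending to one, $\kappa_t^0=\kappa_{12t}$ for all $t$. Also $V_1V_2\cip1$. So $p(W_{12}-\widehat W_{12})\cip0$, and by \eqref{Wnorm} the convergence holds in $L^2$.

Finally,
\[
0\le\hat m-n\E(\kappa_1^0)^2\le\hat r+2n\P(|Z|>1)\,\phi(1/b)=o(1/p).
\]
Thus $n\E\hat\kappa_1^2=m+o(1/p)$, and $\E\widehat W_{12}^2=2n(n-1)(\E\hat\kappa_1^2)^2=2m^2+o(p^{-2})$. \qed

\subsection{Proof of Proposition~\ref{prop:U}}
Put $a_j=\e^{\I\theta A_j}-1$ and
\[
z_{ij}=\e^{\I\theta\Xi_{ij}}-1=\I\theta K_{ij}+\rho_{ij}.
\]
Both $|z_{ij}|^2$ and $|\rho_{ij}|$ are at most $C(K_{ij}^2+\one\{J_{ij}\ne0\})$. So $\mu(\x_j)=\E[z_{ij}\mid\x_j]$ satisfies $|\mu|\lesssim v$. Let $u=pv(\x_j)$. By (U2), $p\E u=O(1)$ and $p\E u^2\to0$, and hence $p\E u^{3/2}\to0$.

Fix $j$ and condition on $\x_j$. The $z_{ij}$, $i<j$, are then iid. Let $e_k$ be the $k$th elementary symmetric polynomial in the centered variables $z_{ij}-\mu$. Then
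\[
P_j:=\prod_{i<j}(1+z_{ij})=\sum_k(1+\mu)^{j-1-k}e_k .
\]
The $e_k$ are orthogonal with second moments at most $(Cu)^k/k!$. Also $|1+\mu|\le1$ and $p|\mu|\lesssim u$. If $u\le1$, it follows that
\[
P_j-1=\sum_{i<j}z_{ij}+e_2+O(u^{3/2})
\]
in conditional $L^1$. This also holds for $u>1$, since then every term is $O(u)$.

The difference $e_2+\theta^2\sum_{i<l<j}K_{ij}K_{lj}$ consists of terms $(\rho_{ij}-\mu)\sum_{l}w_{l}$, summed over $i$. Here $l\ne i$, and the $w_l$ are independent and centered with variance $O(v)$. So its conditional $L^1$ norm is $O(pv\sqrt{pv})=O(u^{3/2})$. Similarly,
\[
a_j(P_j-1)=\I\theta a_j\sum_{i<j}K_{ij}+O(|a_j|u+u^{3/2}),
\]
and $p\E[|a_j|u]\to0$ by (U1) and the Cauchy--Schwarz inequality.

Let $\Delta_j=A_j+\sum_{i<j}\Xi_{ij}$ and $\mathcal F_j=\sigma(\x_1,\dots,\x_j)$. Since $\e^{\I\theta\Delta_j}=(1+a_j)P_j$, we obtain
\[
\E[\e^{\I\theta\Delta_j}\mid\mathcal F_{j-1}]=1+\E a_1+\sum_{i<j}\mu(\x_i)+\I\theta\sum_{i<j}(Ka)(\x_i)-\theta^2\sum_{i<l<j}(K\circ K)(\x_i,\x_l)
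\]
up to an error that is $o(1/p)$ in $L^1$, uniformly in $j$. Here $Ka$ and $K\circ K$ refer to the action of the integral operator.

The last two sums have orthogonal centered terms. Their $L^2$ norms are at most $\sqrt p\,\|K\|_\op\|a_1\|_2$ and $p\|K\|_\op\|K\|_2$, which are both $o(1/p)$. The first sum has standard deviation $O((p\E v^2)^{1/2})=o(1/p)$. Thus, with $c_j=\E a_1+(j-1)\E z_{12}$,
\[
\sum_j\E\big|\E[\e^{\I\theta\Delta_j}\mid\mathcal F_{j-1}]-1-c_j\big|\to0 .
\]
We have $|1+c_j|\le1+C/p$ and $\sum_j|c_j|^2\to0$. Therefore
\[
\prod_j\E[\e^{\I\theta\Delta_j}\mid\mathcal F_{j-1}]-\exp\{p\E a_1+N\E z_{12}\}\cip0 .
\]
The real part of the exponent is bounded. So the exponential has nonzero limits along subsequences, and Lemma~\ref{lem:cond} completes the proof. \qed

\appendix
\section{Two results from the literature}

\begin{lemma}[Jakubowski \cite{Jak}]\label{lem:cond}
For each $n$ let $(\Delta_{nj})_{j\le k_n}$ be real variables adapted to a filtration $(\mathcal F_{nj})$, and fix $\theta\in\mathbb R$. If $\prod_j\E[\e^{\I\theta\Delta_{nj}}\mid\mathcal F_{n,j-1}]$ converges in probability to a constant $z\ne0$, then $\E\exp(\I\theta\sum_j\Delta_{nj})\to z$.
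\end{lemma}

\begin{lemma}[Gin\'e, G\"otze and Mason \cite{GGM}]\label{lem:GGM}
Let $X_1,X_2,\dots$ be iid and $U=\sum_{t\le n}X_t/(\sum_{t\le n}X_t^2)^{1/2}$. If $U$ is tight as $n\to\infty$, then $\sup_n\E\e^{xU}\le2\e^{Cx^2}$ for some $C$ and all real $x$. Moreover, $U\cid N(0,1)$ if and only if $X_1$ is centered and belongs to the domain of attraction of the normal law.
\end{lemma}

\end{document}
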